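\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{enumerate,hyperref,mathtools,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{fact}[thm]{Fact}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}{Question}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Rea}{\mathbb{R}}
\newcommand{\zet}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Er}{\mathcal{E}}
\newcommand{\complemented}{\stackrel{c}{\hookrightarrow}}

\begin{document}
\title{Continuum many spaces of Lipschitz functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

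\begin{abstract}
We prove that, in a large class of self-similar compact doubling spaces $K$, the isomorphism class of the Banach space $\Lip_0(K)$ determines $K$ up to isometry. In particular, there are continuum many pairwise non-isomorphic spaces of Lipschitz functions over compact metric spaces. We deduce that there are continuum many $2$-generated groups $\Gamma$ such that none of the spaces $\Lip_0(\Gamma)$ is isomorphic to a complemented subspace of another. The same holds for the Lipschitz-free spaces $\F(\Gamma)$.
\end{abstract}
\maketitle

\section*{Introduction}
This paper gives a method for showing that two spaces of Lipschitz functions are \emph{not} isomorphic. It recovers the fine geometry of a self-similar metric space, down to ratios of lengths, from the linear topological structure of its space of Lipschitz functions. We apply it first to compact spaces and then to finitely generated groups.

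\subsection*{Distinguishing spaces of Lipschitz functions}
For a pointed metric space $M$, let $\Lip_0(M)$ be the Banach space of real Lipschitz functions vanishing at the base point, and let $\F(M)$ be its canonical predual, the Lipschitz-free space. Candido, C\'uth and Doucha \cite{CCD} showed that $\Lip_0(M)$ forgets a great deal about $M$. For example, $\Lip_0(\zet^d)\simeq\Lip_0(\Rea^d)$, although the free spaces are not isomorphic. In \cite[Section 4]{CCD} they proposed the opposite task of showing that different groups have non-isomorphic Lipschitz and Lipschitz-free spaces.

Few results of that kind are available; see the survey \cite{A}. The principal one is due to Naor and Schechtman \cite{NS} and separates $\zet^2$ from $\zet$. Lower bounds for recursive families of graphs are proved in \cite{DKO,GO}. All of these compare a free space with $\ell_1$ or $L_1$, and so they do not separate two spaces which are both far from $L_1$. In the other direction, Gartland \cite{G} proved that all infinite hyperbolic groups have the same free space, namely $\ell_1$. Uncountably many separable free spaces were found in \cite{HLP}, and later over countable metric spaces in \cite{B,BLP}; a family of size continuum is asked for in \cite[Problem 3.9]{S}. Those arguments use infinite-dimensional properties of the preduals and do not separate the duals. We know of no earlier infinite family of pairwise non-isomorphic infinite-dimensional spaces $\Lip_0(M)$ with $M$ separable.

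Our spaces $K_Y$ are built like the space of Laakso \cite{La} and Lang and Plaut \cite{LP}. One starts with a segment and repeatedly replaces the middle third of every edge by a scaled copy of a finite weighted graph $Y$. We call $Y$ a \emph{pattern} if it is a union of geodesics between its two terminals and becomes $3$-connected when the terminals are joined (Definition~\ref{def:pattern}). Our main results are as follows.

\begin{thm*}
For every pattern $Y$ the space $K_Y$ is compact, geodesic and doubling. For patterns $Y$ and $Y'$ we have $\Lip_0(K_Y)\simeq\Lip_0(K_{Y'})$ if and only if $K_Y$ and $K_{Y'}$ are isometric, which happens only if $Y$ and $Y'$ are the same weighted graph.
\end{thm*}

Patterns with four vertices already give continuum many classes. The corresponding spaces differ only in the lengths of the five edges.

\begin{thm*}
For every infinite doubling metric space $M$ there is a $2$-generated group $\Gamma$ with $\Lip_0(\Gamma)\simeq\bigoplus_{\ell_\infty}\Lip_0(M)$.

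Moreover, there are $2$-generated groups $\Gamma_\tau$, $0<\tau<1/2$, such that for $\tau\neq\tau'$ neither $\Lip_0(\Gamma_\tau)\complemented\Lip_0(\Gamma_{\tau'})$ nor $\F(\Gamma_\tau)\complemented\F(\Gamma_{\tau'})$ holds.
\end{thm*}

The number of classes is the largest possible, as there are only continuum many compact metric spaces and finitely generated groups. Our groups are given by infinite presentations, and we do not address the question on nilpotent groups in \cite[Question 2]{CCD}.

The idea of the proof is the following. A complemented embedding of one free space into another carries both circulations and functions from the first graph to the second. On a part of the target which is attached through two vertices, the pairing of a circulation with a function is the flux times the potential drop, so it has rank one. At most scales of the source, this pairing is also almost diagonal. For a $3$-connected graph, a diagonal pairing of rank one singles out an edge. A stopping time argument then finds many copies of $Y'$ in the target whose edges are matched with the edges of $Y$. If the lengths do not match, each such copy makes the slope of a fixed Lipschitz function jump, and this cannot happen at too many scales.

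Several ingredients have well-known sources. Choosing a good scale is the idea of coarse differentiation \cite{EFW}, which was applied to recursive graphs in \cite{LR}. Iterated edge sums were used in \cite{CJLV} to obstruct random embeddings between classes of graphs. Our treatment of kernels is modelled on the atomic part of an operator on $L_1$ \cite{K}. Whitney's theorem on $3$-connected graphs was used for the \emph{isometric} theory of free spaces in \cite{CDT}. The groups come from Gromov's graphical small cancellation theory, in the form given in \cite{GS}.

\subsection*{Preliminaries and notations}
We write $X\simeq X'$ for isomorphism of Banach spaces, and $X\complemented X'$ if $X$ is isomorphic to a complemented subspace of $X'$. Lipschitz functions are considered modulo constants when convenient. Groups carry word metrics. We use Pe\l czy\'nski's decomposition method and the principle of local reflexivity without further reference.

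A \emph{weighted graph} $G$ is a connected graph whose edges $e$ are oriented from $e^-$ to $e^+$ and have lengths $\ell(e)>0$. Its vertex set carries the path metric. For a function $f$ on the vertices we put $df(e)=f(e^+)-f(e^-)$ and $f'(e)=df(e)/\ell(e)$, so that $\|f\|_{\Lip}=\sup|f'|$. For a function $x$ on the edges we put
\[
\|x\|=\sum_e\ell(e)|x(e)|,\qquad \partial x=\sum_e x(e)(\delta_{e^+}-\delta_{e^-}).
\]
A \emph{cycle} is a simple closed path, identified with its signed indicator function. The elements of $Z(G)=\ker\partial$ are called \emph{circulations}. The functions $df$ are exactly those which annihilate all cycles, and duality gives the following standard fact.

\begin{fact}\label{f:quotient}
If $G$ is finite or is a Cayley graph, then $\partial$ is a quotient map of the weighted space $\ell_1(E(G))$ onto $\F(G)$. Its kernel is the closed span of the cycles.
\end{fact}

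We also need the following theorem of Whitney \cite{W}.

\begin{thm}\label{t:whitney}
A bijection between the edge sets of two finite simple $3$-connected graphs, under which cycles correspond to cycles, is induced by a graph isomorphism.
\end{thm}

In Section~\ref{s:key} we define the spaces $K_Y$ and prove the Key Lemma, which concerns a single scale. Section~\ref{s:self} combines the scales and contains the classification, Theorem~\ref{t:main}. Section~\ref{s:groups} deals with groups, and Section~\ref{s:q} lists some questions.

\section{Patterns and the Key Lemma}\label{s:key}

\subsection{Patterns and blocks}

\begin{defin}\label{def:pattern}
A \emph{pattern} is a finite simple graph $Y$ with two non-adjacent vertices $s,t$ and a \emph{height} $h:V(Y)\to[0,1]$ such that
\begin{itemize}
\item $h(s)=0$, $h(t)=1$, and every edge lies on a path from $s$ to $t$ along which $h$ strictly increases;
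\item the graph $Y^+$, obtained by adding an edge $e_0$ from $s$ to $t$, is $3$-connected.
\end{itemize}
Edges are oriented upwards and $\ell=dh$. Two patterns are \emph{equivalent} if some graph isomorphism carries the height of one to $h$ or to $1-h$, where $h$ is the height of the other.
\end{defin}

For $0<\tau<1/2$, let $Y_\tau$ have four vertices, of heights $0,\tau,1-\tau,1$, and all edges except $st$. These patterns are pairwise inequivalent.

Let $G_0(Y)$ be one edge of length $1$. To obtain $G_{n+1}(Y)$, divide each edge of $G_n(Y)$ into three equal parts and replace the middle one by a scaled copy of $Y$, oriented in the same direction. Each $G_n(Y)$ has a height function $h$ with $dh=\ell$, and $V(G_n(Y))$ is a metric subspace of $V(G_{n+1}(Y))$. We let $K_Y$ be the completion of the union of these spaces.

\begin{fact}\label{f:basic}
The space $K_Y$ is compact, geodesic and doubling. The spaces $\Lip_0(G_n(Y))$ are isometric to $1$-complemented subspaces of $\Lip_0(K_Y)$, and $\Lip_0(K_Y)\simeq\bigoplus_{\ell_\infty}\Lip_0(K_Y)$.
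\end{fact}
\begin{proof}
An edge of length $r$ grows into a scaled copy of $K_Y$ of diameter $r$, attached to the rest through its two terminals. For $r<1$, the maximal such parts of diameter at most $r$ are finite in number, cover $K_Y$, and have diameters comparable to $r$. They form the edges of a graph of bounded degree, because the degree of a vertex never changes after it is created. So a ball of radius $2r$ meets boundedly many of them. Thus $K_Y$ is doubling and compact. It is geodesic because it has approximate midpoints.

A function on $V(G_n(Y))$ extends to the part grown from each edge as an affine function of the height. This \emph{affine extension} is linear and preserves the Lipschitz constant, which gives the second claim.

Let $X$ be the space of Lipschitz functions on $K_Y$ vanishing at both terminals, so that $\Lip_0(K_Y)\simeq X\oplus\Rea$. Choose infinitely many disjoint parts as above. Restricting a function to them and subtracting the affine extensions of its terminal values defines an operator into $\bigoplus_{\ell_\infty}X$. Extension by zero is a right inverse. Hence $\bigoplus_{\ell_\infty}X\complemented\Lip_0(K_Y)\complemented\bigoplus_{\ell_\infty}X$, and the decomposition method applies.
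\end{proof}

Until the end of Section~\ref{s:self} we fix patterns $Y$ and $Y'$. The letter $C$ and the symbol $O(\cdot)$ denote constants depending only on these patterns. We put $G=G_m(Y')$, where $m$ is arbitrary.

A \emph{block} is a subgraph of $G$ grown either from an edge of some $G_j(Y')$, $j\le m$, or from the middle third of such an edge, $j<m$. The blocks form a tree under inclusion. Its \emph{root} is $G$ and its \emph{leaves} are the edges of $G$; the letter $g$ always denotes a leaf. The children of any other block form a scaled copy of either a path with three edges or of $Y'$. A block $a$ meets the rest of $G$ only in its terminals $a^-,a^+$, and we put $\ell(a)=h(a^+)-h(a^-)$.

For a circulation $x$ and a function $\varphi$ on $G$, possibly vector valued, we define the \emph{flux} $x[a]$ and the \emph{slope} $\varphi[a]$ by
\[
\partial(x1_a)=x[a](\delta_{a^+}-\delta_{a^-}),\qquad \varphi[a]=\frac{\varphi(a^+)-\varphi(a^-)}{\ell(a)}.
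\]
The flux through the root is zero. Summation by parts gives
\begin{equation}\label{e:add}
\ell(a)x[a]\otimes\varphi[a]=\sum_{g\subset a}x(g)\otimes d\varphi(g),\qquad \ell(a)x[a]=\sum_{g\subset a}\ell(g)x(g).
\end{equation}
So both left-hand sides are additive under partitions of a block into blocks.

\subsection{Diagonal tensors of rank one}
Put $H=Y^+$ and $Z=Z(H)$. We identify $\F(H)$ with the vectors $p\in\Rea^{V(H)}$ of sum zero. On $Z^*$ we use the norm $|k|=\sum_z|k(z)|$, where $z$ runs over the cycles of $H$. On $\F(H)$, $\Rea^{E(H)}$ and $Z^*\otimes\F(H)$ we use fixed Euclidean norms, also written $|\cdot|$.

For an edge $e$ of $H$ define $\alpha_e\in Z^*$ by $\alpha_e(z)=z(e)$, and put $\beta_e=\delta_{e^+}-\delta_{e^-}$. The lines $\Rea\beta_e$ are distinct because $H$ is simple. The lines $\Rea\alpha_e$ are distinct because, for $e\neq e'$, some cycle contains $e$ and avoids $e'$. The \emph{label} of a line $\Lambda$ through $0$ in $\F(H)$ is an edge $e$ for which $\Rea\beta_e$ makes the least angle with $\Lambda$; ties are broken once and for all. The label of $p\neq0$ is that of $\Rea p$, and $0$ gets an arbitrary label. For $D,J\in\Rea^{E(H)}$ and $\xi\in Z^*\otimes\F(H)$ we put
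\begin{gather*}
\Delta(D)=\sum_eD(e)\,\alpha_e\otimes\beta_e,\qquad
\eta(\xi)=\sum_{v\in V(H)}\ \sum_{\text{cycles $z$ avoiding $v$}}|\xi(z,1_v)|,\\
\hat\eta(J,p)=\sum_e|J(e)|\dist(p,\Rea\beta_e).
\end{gather*}
The seminorm $\eta$ vanishes on the range of $\Delta$. Let $d(k,p)\in\Rea^{E(H)}$ be the vector supported on the label of $p$ for which $\Delta(d(k,p))$ is nearest to $k\otimes p$. Note that $|d(k,p)|\le C|k||p|$.

\begin{lemma}\label{l:rank}
Let $k\in Z^*$, and let $p\in\F(H)$ have label $e$.
\begin{enumerate}[(a)]
\item The kernel of $\Delta$ consists of the constant vectors.
\item $|p|\dist(k,\Rea\alpha_e)+|k|\dist(p,\Rea\beta_e)\le C\eta(k\otimes p)$. Consequently,
\[|k\otimes p-\Delta(d(k,p))|\le C\eta(k\otimes p).\]
\item If $|\Delta(D)-k\otimes p|\le r$, then $|D(e')-D(e'')|\le Cr$ for all $e',e''\neq e$.
\item If $k=\sum_{e'}J(e')\alpha_{e'}$, then $\eta(k\otimes p)\le C\hat\eta(J,p)$, and for every edge $e'$,
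\[
|J(e')\langle p,h\rangle-\ell(e')\,d(k,p)(e')|\le C\hat\eta(J,p).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(a) If a cycle $z$ passes through $v$ along the edges $e',e''$, then $\Delta(D)(z,1_v)=\pm(D(e')-D(e''))$. Any two edges at a vertex lie on a common cycle.

(b) Assume $|p|=1$ and write $\eta=\eta(k\otimes p)$. Let $p$ attain its maximum at $u$ and its minimum at $v$. Then $|p(u)|,|p(v)|\ge1/C$, so $k(z)=O(\eta)$ for every cycle $z$ avoiding $u$ or $v$. Consider a cycle through $u$ and $v$ which does not use an edge $uv$. Since $H-\{u,v\}$ is connected, the interiors of its two arcs are joined by a path. This path splits the cycle into one avoiding $u$ and one avoiding $v$. Hence $k(z)=O(\eta)$ for all cycles not using an edge $uv$.

If $u,v$ are not adjacent, then $|k|\le C\eta$ and we are done. Otherwise let $e'$ join them. Then $k=\lambda\alpha_{e'}+O(\eta)$ for some $\lambda$. For any other vertex $y$ some cycle contains $e'$ and avoids $y$, whence $|\lambda p(y)|\le C\eta$. This proves the inequality with $e'$ in place of $e$. If $e'\neq e$, then $\dist(p,\Rea\beta_{e'})\ge1/C$, and again $|k|\le C\eta$.

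(c) We have $\eta(k\otimes p)\le Cr$. So $|\Delta(D-d(k,p))|\le Cr$ by (b), and we apply (a).

(d) The first claim follows from $\eta(\alpha_{e'}\otimes p)\le C\dist(p,\Rea\beta_{e'})$. Write $\hat\eta=\hat\eta(J,p)$. For $e'\neq e$ we have $|J(e')||p|\le C\hat\eta$ and $d(k,p)(e')=0$. If $\mu\beta_e$ is the projection of $p$ to $\Rea\beta_e$, then $J(e)p=J(e)\mu\beta_e+O(\hat\eta)$. Therefore $d(k,p)(e)=J(e)\mu+O(\hat\eta)$, and it remains to note that $\langle\beta_e,h\rangle=\ell(e)$.
\end{proof}

\subsection{Key Lemma}
Suppose that we are given a $Z^*$-valued circulation $x$ and an $\F(H)$-valued function $\varphi$ on $G$. For a block $a$ put
\[
k(a)=\ell(a)x[a],\quad p(a)=\varphi[a],\quad d(a)=d(k(a),p(a)),\quad \eta(a)=\eta(k(a)\otimes p(a)).
\]
We assume that $|p(a)|\le C_0$ for all $a$, where $C_0$ depends only on $Y$. Fix $0<\gamma\le\delta<1$.

We define the \emph{principal} blocks recursively. The root is principal. If $a$ is principal, choose a line $\Lambda_a$ through $0$ containing $p(a)$, and let $e_a$ be its label. The maximal blocks $b\subset a$ with $\dist(p(b),\Lambda_a)>\gamma$ are the \emph{successors} of $a$, and they are principal as well. For any block $a$, let $\hat a$ be the smallest principal block containing it. Then $\dist(p(a),\Lambda_{\hat a})\le\gamma$. A principal block $a$ has a partition $\mathcal P(a)$ consisting of its successors and the leaves $g$ with $\hat g=a$.

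For a block $a$ we define, with sums taken over the principal children $b$ of $a$,
\[
\sigma(a)=\sum_b|k(b)|,\quad D(a)=\sum_bd(b),\quad \eta^*(a)=\sum_b\eta(b),\quad \iota(a)=\min_{e\neq e_{\hat a}}|D(a)(e)|.
\]
We also put
\[
\Omega=\sum_g|k(g)|,\qquad \Er=\sum\{\eta(a): a\text{ is principal or a leaf}\}.
\]

\begin{defin}
A block $a$ is a \emph{copy} if $\sigma(a)>0$, $\iota(a)\ge\delta\sigma(a)$ and $\eta^*(a)\le\gamma\sigma(a)$.
\end{defin}

In a copy, all edges of $H$ but one occur as labels of children. In our application the left-hand side below will be known to be large, so the lemma produces many copies.

\begin{lemma}[Key Lemma]\label{l:key}
For every edge $e_1$ of $H$,
\[
\Big|\sum_gd(g)(e_1)\Big|\le C\sum_{a\text{ a copy}}\sigma(a)+C\delta\Omega+C\gamma^{-2}\Er.
\]
\end{lemma}
\begin{proof}
\textbf{Step 1.} We show that
\begin{equation}\label{e:pack}
\sum_a\sigma(a)\le C\Omega+C\gamma^{-2}\Er.
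\end{equation}
It is essential that the coefficient of $\Omega$ does not depend on $\gamma$. For each principal $a$ we find a set of cycles such that the sum $|k|_a$ of $|k(z)|$ over this set satisfies
\begin{equation}\label{e:semi}
|k(a)|_a\le C\gamma^{-2}\eta(a),\qquad |k(b)|\le C|k(b)|_a+C\gamma^{-1}\eta(b)
\end{equation}
for all successors $b$ of $a$. Recall that $k(a)=0$ for the root, and $|p(a)|>\gamma$ for the other principal blocks.

If $a$ is the root, or if the sine of the angle between $\Lambda_a$ and $\Rea\beta_{e_a}$ is at least $\gamma/(2C_0)$, we take all cycles. Then \eqref{e:semi} follows from Lemma~\ref{l:rank}(b). Otherwise we take the cycles avoiding $e_a$. Then $|k|_a$ is comparable to $\dist(k,\Rea\alpha_{e_a})$, and Lemma~\ref{l:rank}(b) gives the first inequality. A successor $b$ satisfies $\dist(p(b),\Rea\beta_{e_a})\ge\gamma/2$. If $p(b)$ has label $e_a$, the same lemma gives $|k(b)|\le C\gamma^{-1}\eta(b)$. If it has another label $e$, then $k(b)$ is within $C\gamma^{-1}\eta(b)$ of $\Rea\alpha_e$, and on this line $|\cdot|_a$ is comparable to $|\cdot|$. So \eqref{e:semi} holds.

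By \eqref{e:add}, every cycle contributes a non-negative amount to
\[
\Omega_a=\sum_{b\in\mathcal P(a)}|k(b)|-|k(a)|.
\]
Therefore $\sum_{b\in\mathcal P(a)}|k(b)|_a\le|k(a)|_a+\Omega_a$. The numbers $\Omega_a$ telescope to $\Omega$, and \eqref{e:pack} follows from \eqref{e:semi}.

\smallskip\noindent\textbf{Step 2.} We show that for every block $a$ and every leaf $g$,
\begin{align}
|D(a)(e)-D(a)(e')|&\le C(\gamma\sigma(a)+\eta^*(a)),&& e,e'\neq e_{\hat a},\label{e:const}\\
|d(g)(e)|&\le C(\gamma|k(g)|+\eta(g)),&& e\neq e_{\hat g}.\label{e:leaf}
\end{align}
Assume that $a$ is not a leaf. Its children, together with one edge joining its terminals, form a $4$-cycle or a copy of $(Y')^+$. The fluxes through the children, and $-x[a]$ on the extra edge, form a circulation on this graph. The restriction of circulations to a set of edges has a linear right inverse on its range, and only finitely many such restrictions occur. So there is another circulation which agrees with this one on the principal children and is of size $O(\sigma(a)/\ell(a))$ on all edges. Pairing it with the differences of $\varphi$ gives
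\[
\sum_{b\text{ a principal child}}k(b)\otimes p(b)=\sum_{b'}\tilde k(b')\otimes p(b'),\qquad|\tilde k(b')|\le C\sigma(a),
\]
where $b'$ runs over $a$ and its other children. All these $p(b')$ are within $\gamma$ of $\Lambda_{\hat a}$. Thus, for a unit vector $p_0\in\Lambda_{\hat a}$ and some $k_0\in Z^*$,
\[
\Delta(D(a))=k_0\otimes p_0+O(\gamma\sigma(a)+\eta^*(a)).
\]
Now Lemma~\ref{l:rank}(c) gives \eqref{e:const}. Similarly, $\Delta(d(g))$ is within $C(\gamma|k(g)|+\eta(g))$ of $Z^*\otimes\Lambda_{\hat g}$. Since $d(g)$ is supported on one edge, Lemma~\ref{l:rank}(c) gives \eqref{e:leaf}.

\smallskip\noindent\textbf{Step 3.} For principal $a$ put $v_a=\sum_{b\in\mathcal P(a)}d(b)-d(a)$. These vectors telescope to $\sum_gd(g)$. By \eqref{e:add} and Lemma~\ref{l:rank}(a),(b), the vector $v_a$ is constant up to an error $O(\eta(a)+\sum_{b\in\mathcal P(a)}\eta(b))$. At a total cost $O(\Er)$ we may therefore replace each $v_a(e_1)$ by $v_a(e)$ for some $e\neq e_a$. Since $d(a)(e)=0$,
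\[
v_a(e)=\sum_{b:\ \hat b=a}D(b)(e)+\sum_{g:\ \hat g=a}d(g)(e).
\]
By \eqref{e:pack}, \eqref{e:const} and \eqref{e:leaf} we obtain
\[
\Big|\sum_gd(g)(e_1)\Big|\le\sum_b\iota(b)+C\gamma\Omega+C\gamma^{-1}\Er.
\]
We always have $\iota(b)\le C\sigma(b)$. If $b$ is not a copy, then $\iota(b)\le\delta\sigma(b)+C\gamma^{-1}\eta^*(b)$. One more application of \eqref{e:pack} completes the proof.
\end{proof}

\subsection{Copies with wrong lengths}

\begin{lemma}\label{l:copy}
Suppose that $|E(Y')|\le|E(Y)|$ and that $Y'$ is not equivalent to $Y$. For every $\delta\in(0,1)$ there is $\gamma\in(0,\delta]$, depending only on $\delta,Y,Y'$, such that every copy $a$ has the following properties.
\begin{enumerate}[(a)]
\item Some child $b$ satisfies $|k(b)|\ge\delta\sigma(a)/C$ and $|\langle p(b)-p(a),h\rangle|\ge\gamma$.
\item For every $e\in E(Y)$, some child $b$ satisfies
\[\dist(p(b),\Span\{\beta_e,\beta_{e_0}\})\ge\delta/C.\]
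\end{enumerate}
\end{lemma}
\begin{proof}
Put $e_*=e_{\hat a}$. Each of the $|E(Y)|\ge5$ edges of $H$ other than $e_*$ is the label of $p(b)$ for a principal child $b$. Hence the children form a copy of $Y'$, all of them are principal, and the labels give a bijection $\psi:E(Y')\to E(H)\setminus\{e_*\}$. Every child satisfies $|d(b)(\psi b)|\ge\delta\sigma(a)$ and $\eta(b)\le\gamma\sigma(a)$. So, by Lemma~\ref{l:rank}(b),
\[
|k(b)|\ge\delta\sigma(a)/C,\qquad |p(b)|\ge\delta/C,\qquad\dist(p(b),\Rea\beta_{\psi b})\le C\gamma/\delta.
\]
The vectors $\beta_{\psi b}$ span $\F(H)$, which has dimension at least $3$. This gives (b) for small $\gamma$.

Suppose that (a) fails for arbitrarily small $\gamma$. Normalize $\sigma(a)=1$ and pass to a limit along a sequence with $\gamma\to0$ on which $\psi$ is constant. In the limit $k(b)=\lambda_b\alpha_{\psi b}$ and $p(b)=\mu_b\beta_{\psi b}$ with $\lambda_b,\mu_b\neq0$. The product $\lambda_b\mu_b$ does not depend on $b$, by \eqref{e:const}. Neither does $\langle p(b),h\rangle=\mu_b\ell(\psi b)$, by the failure of (a). Let $\ell'$ and $h'$ be the length and the height in $Y'$, and put $\rho_b=\ell(\psi b)/\ell'(b)>0$. Up to non-zero factors independent of $b$, the flux through $b$ is $\rho_b\alpha_{\psi b}$ and the difference of $\varphi$ across $b$ is $\rho_b^{-1}\beta_{\psi b}$.

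The statement about fluxes shows that $Uz=(\rho_bz(\psi b))_b$ is a flow between the terminals of $Y'$ for every $z\in Z$. Such flows are identified with circulations on $H'=(Y')^+$, and so $U:Z\to Z(H')$ is an injective linear map. The statement about differences shows that $\sum_by(b)\rho_b^{-1}\beta_{\psi b}=0$ for $y\in Z(Y')$. This means that $Z(Y')\subset U(\ker\alpha_{e_*})$. Since $Z(Y')$ is a hyperplane in $Z(H')$, comparing dimensions shows that $U$ is onto and $Z(Y')=U(\ker\alpha_{e_*})$. Thus the value of $Uz$ on the added edge $e_0'$ of $H'$ is $\rho_{e'_0}z(e_*)$ for some $\rho_{e_0'}\neq0$.

Put $\psi e_0'=e_*$. Cycles are the minimal supports of non-zero circulations, and $U$ preserves supports. By Theorem~\ref{t:whitney}, $\psi$ is induced by a graph isomorphism $\psi:H'\to H$. Let $\epsilon_b=\pm1$ according as it preserves or reverses the orientation of $b$. The image of a cycle under $U$ is a multiple of a cycle. So $\epsilon_b\rho_b$ is constant along every cycle, and hence equal to a constant $\rho$ on $H'$. It follows that $h\circ\psi-\rho h'$ is constant on the connected graph $Y'$. Both heights have minimum $0$ and maximum $1$, attained only at the terminals. Therefore $h\circ\psi$ is $h'$ or $1-h'$, and $e_*=e_0$. So the patterns are equivalent, a contradiction.
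\end{proof}

\section{Lipschitz spaces over self-similar spaces}\label{s:self}

The main result of this section is the following.

\begin{thm}\label{t:main}
For patterns $Y$ and $Y'$ the following conditions are equivalent.
\begin{enumerate}[(i)]
\item $Y$ and $Y'$ are equivalent.
\item $K_Y$ and $K_{Y'}$ are isometric.
\item $\F(K_Y)\simeq\F(K_{Y'})$.
\item $\Lip_0(K_Y)\simeq\Lip_0(K_{Y'})$.
\end{enumerate}
If $|E(Y')|\le|E(Y)|$, they are also equivalent to $\Lip_0(K_Y)\complemented\Lip_0(K_{Y'})$.
\end{thm}

It is a consequence of a finite-dimensional statement.

\begin{thm}\label{t:finite}
Suppose that $|E(Y')|\le|E(Y)|$ and that $Y'$ is not equivalent to $Y$. For every $L\ge1$ there is $n$ with the following property. For no $m$ are there operators $T:\F(G_n(Y))\to\F(G_m(Y'))$ and $S:\F(G_m(Y'))\to\F(G_n(Y))$ with $ST=\Id$, $\|S\|\le1$ and $\|T\|\le L$.
\end{thm}

Suppose that such $T$ and $S$ are given. We write $N=G_n(Y)$ and $G=G_m(Y')$, and we denote edges of $N$ by $\omega$. By Fact~\ref{f:quotient}, $T$ lifts to a matrix $\tilde T:\Rea^{E(N)}\to\Rea^{E(G)}$ with
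\[
\partial\tilde T=T\partial,\qquad\sum_g\ell(g)|\tilde T(g,\omega)|\le L\ell(\omega).
\]
In particular, $\tilde T$ maps circulations to circulations.

Let $w_Y>0$ be the unit flow from $s$ to $t$ in $Y$ obtained by averaging all increasing paths. Splitting a unit flow according to $w_Y$ at each stage of the construction gives a unit flow $w>0$ on $N$. Then $\nu(\omega)=\ell(\omega)w(\omega)$ is a probability measure on $E(N)$.

For each block $a$ of $G$ we choose $\kappa_a,\pi_a\in\ell_1(E(N))$, with the unweighted norm $\|\cdot\|_1$, such that for all $z\in Z(N)$ and $f\in\Lip_0(N)$,
\begin{equation}\label{e:kernels}
\ell(a)(\tilde Tz)[a]=\sum_\omega\kappa_a(\omega)\frac{z(\omega)}{w(\omega)},\qquad (S^*f)[a]=\sum_\omega\pi_a(\omega)f'(\omega).
\end{equation}
By the Hahn--Banach theorem we may take $\|\pi_a\|_1\le1$. For a leaf we take $\kappa_g(\omega)=\ell(g)\tilde T(g,\omega)w(\omega)$. For any other block we take $\kappa_a$ of least norm. Put $W(a)=\|\kappa_a\|_1$. Then $\sum_gW(g)\le L$, and if $a$ is not a leaf,
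\begin{equation}\label{e:W}
W(a)=\max\{\ell(a)(\tilde Tz)[a]: z\in Z(N),\ |z|\le w\}.
\end{equation}
By \eqref{e:add}, $W$ is subadditive under partitions.

\subsection{Marked blocks}
We first bound the oscillation of slopes. Let $\Phi$ be a $B$-Lipschitz map from $V(G)$ to a Hilbert space, and put $\Psi(a)=W(a)(3B^2+|\Phi[a]|^2)$.

\begin{lemma}\label{l:square}
If a block $a$ is partitioned into blocks $b$, then
\[
\sum_bW(b)\,|\Phi[b]-\Phi[a]|^2\le\sum_b\Psi(b)-\Psi(a).
\]
\end{lemma}
\begin{proof}
We may assume that $a$ is not a leaf. Let $z$ attain the maximum in \eqref{e:W}, and put $u_b=W(b)-\ell(b)(\tilde Tz)[b]\ge0$ and $u=\sum_bu_b$. By \eqref{e:add},
\[
\sum_bW(b)=W(a)+u,\qquad\sum_bW(b)\Phi[b]=W(a)\Phi[a]+\sum_bu_b\Phi[b].
\]
Expanding the squares, we see that the left-hand side of the asserted inequality is at most $\sum_bW(b)|\Phi[b]|^2-W(a)|\Phi[a]|^2+3B^2u$.
\end{proof}

Next we select a family of \emph{marked} blocks of bounded total weight, which will control the errors in all blocks. It is defined from the leaves upwards, together with numbers $\overline W(a)$. Every leaf is marked, and $\overline W(g)=W(g)$. For any other block $a$, let $s_a$ be the sum of $\overline W$ over its children. If $s_a\ge2W(a)$, we mark $a$ and put $\overline W(a)=W(a)$. Otherwise we put $\overline W(a)=s_a$.

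Then $\overline W\le2W$, and the root is marked. For a marked block which is not a leaf we have $W(a)\le s_a-\overline W(a)$. These differences vanish at unmarked blocks and they telescope, so
\begin{equation}\label{e:marked}
\sum_{a\text{ marked}}W(a)\le2L.
\end{equation}
Let $\M(b)$ be the set of maximal marked blocks contained in $b$; thus $\M(b)=\{b\}$ if $b$ is marked. It is a partition of $b$, and $\overline W(b)=\sum_{a\in\M(b)}W(a)$.

For a marked block $a$, the blocks $b$ with $a\in\M(b)$ form a chain. Given $\theta>0$, let $\osc(a)$ be the largest $r$ such that this chain contains blocks $b_0\supset\dots\supset b_r$ with $|\Phi[b_i]-\Phi[b_{i-1}]|>\theta$ for all $i$.

\begin{lemma}\label{l:osc}
We have $\sum_{a\text{ marked}}W(a)(1+\osc(a))^2\le C(1+B/\theta)^4L$.
\end{lemma}
\begin{proof}
Let $a_0$ be a child of a marked block, and consider only the blocks $b\subset a_0$ with $\M(b)\subset\M(a_0)$. Declare $a_0$ to be \emph{stopping}. If $b$ is stopping, declare also the maximal $b'\subset b$ with $|\Phi[b']-\Phi[b]|>\theta/2$ to be stopping. These $b'$, together with the members of $\M(b)$ not contained in them, partition $b$. Apply Lemma~\ref{l:square} to all such partitions inside a stopping block $b$. The right-hand sides telescope to at most $4B^2\overline W(b)$, and so
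\[
\sum_{\text{stopping }b'\subsetneq b}\overline W(b')\le Q\overline W(b),\qquad Q=32B^2/\theta^2.
\]
For $a\in\M(a_0)$ let $r(a)$ be the number of stopping blocks other than $a_0$ which contain $a$. Then $\osc(a)\le r(a)$, because two blocks with the same smallest stopping block above them have slopes within $\theta$ of each other. Using the last estimate once and then twice, we get
\[
\sum_{a\in\M(a_0)}W(a)r(a)\le Q\overline W(a_0),\qquad\sum_{a\in\M(a_0)}W(a)\binom{r(a)}2\le Q^2\overline W(a_0).
\]
The sets $\M(a_0)$ partition the marked blocks other than the root, for which $\osc=0$. It remains to sum over $a_0$ and use \eqref{e:marked}.
\end{proof}

\subsection{Choosing the scales}
A \emph{$j$-cell} is the set of edges of $N$ grown from an edge of $G_j(Y)$. For $j\ge1$ it lies in a $(j-1)$-cell, its \emph{parent}. It is \emph{inner} if it comes from the middle third of the parent. The inner $j$-cells have total measure $1/3$. For a $j$-cell $c$ with $j<n$ and for $e\in E(Y)$, let $c_e\subset c$ be the inner $(j+1)$-cell corresponding to $e$. Then $\nu(c_e)=\nu(c)\ell(e)w_Y(e)/3$.

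Fix $1\le i\le j<n$. Every $i$-cell $q$ has a terminal which is not a terminal of its parent. The affine extension of a suitable multiple of the indicator of this vertex of $G_i(Y)$ is a function $r_q$ on $N$ with
\[
r_q'=1\text{ on }q,\qquad r_q'=0\text{ outside the parent of }q,\qquad|r_q'|\le C.
\]

Let $c$ be an inner $j$-cell and let $q$ be the $i$-cell containing it. We transplant circulations and functions from $H$ to $N$, so that everything outside the cells $c_e$ plays the role of the edge $e_0$.

For $z\in Z$ let $z_c=z(e)w/w_Y(e)$ on $c_e$, and $z_c=-z(e_0)w$ on the outer thirds of $c$. This is a flow between the terminals of $c$. The cell $c$ corresponds to an edge of $Y$, and we fix a cycle of $Y$ through this edge. Putting multiples of $w$ on the other $j$-cells along this cycle, we complete $z_c$ to a circulation.

For a function $f$ on $H$ with $f(s)=0$, the function $f-f(t)h$ vanishes at $s$ and $t$. Transfer it, preserving slopes, to the copy of $Y$ in the middle of $c$. Extend it by zero to the other vertices of $G_{j+1}(Y)$, and then affinely to $N$. Adding $f(t)r_q$, we obtain a function $f_c$. Note that $h_c=r_q$.

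By construction,
\[
z_c(\omega)/w(\omega)=\langle A_c(\omega),z\rangle,\qquad f_c'(\omega)=\langle B_c(\omega),f\rangle,
\]
where $A_c(\omega)\in\Rea^{E(H)}$ and $B_c(\omega)\in\F(H)$ are bounded by $C$ and have the following properties.
\begin{itemize}
\item On $c_e$ we have $A_c=1_e/w_Y(e)$ and $B_c=\beta_e/\ell(e)$.
\item Outside $\bigcup_ec_e$, $A_c$ is a multiple of $1_{e_0}$ and $B_c$ is a multiple of $\beta_{e_0}$.
\item $A_c$ vanishes outside the parent of $c$, and $B_c$ vanishes outside the parent of $q$.
\end{itemize}

The maps $z\mapsto\tilde Tz_c$ and $f\mapsto S^*f_c$ are a $Z^*$-valued circulation and an $\F(H)$-valued function on $G$. We apply Section~\ref{s:key} to them and add the subscript $c$ to all its notation. By \eqref{e:kernels}, $k_c(a)=\sum_eJ_c(a)(e)\alpha_e$, where
\[
J_c(a)=\sum_\omega\kappa_a(\omega)A_c(\omega),\quad\text{and}\quad p_c(a)=\sum_\omega\pi_a(\omega)B_c(\omega).
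\]
In particular, $|p_c(a)|\le C_0$ with $C_0$ depending only on $Y$. Below, $\sum_c$ runs over the inner $j$-cells. Each $\omega$ satisfies $A_c(\omega)\neq0$ for at most $C$ of them. So, putting $\err_j(a)=\sum_c\hat\eta(J_c(a),p_c(a))$, we have
\begin{equation}\label{e:sizes}
\sum_c|k_c(a)|\le CW(a),\qquad\err_j(a)\le CW(a),\qquad\sum_c\Omega_c\le CL.
\end{equation}

\begin{lemma}\label{l:window}
Let $R\ge1$ be an integer and $\varepsilon>0$. If $n$ is large enough in terms of $R,\varepsilon,L$, then there is $1\le i\le n-R$ such that
\[
\sum_{a\text{ marked}}\err_j(a)\le\varepsilon\qquad\text{for all }i\le j<i+R.
\]
\end{lemma}
\begin{proof}
The function $\hat\eta$ is a seminorm in each variable. Moreover, $\hat\eta(A_c(\omega),B_c(\omega'))=0$ if $\omega,\omega'$ lie in the same $(j+1)$-cell, and also if they lie in different $(i-1)$-cells. Hence, for $i\le j<i+R$,
\[
\err_j(a)\le C(|\kappa_a|\otimes|\pi_a|)(P_i),
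\]
where $P_i$ is the set of pairs $(\omega,\omega')$ whose smallest common cell has level between $i-1$ and $i+R-1$. The sets $P_1,P_{R+2},P_{2R+3},\dots$ are disjoint. By \eqref{e:marked}, the measure $\sum_{a\text{ marked}}|\kappa_a|\otimes|\pi_a|$ has mass at most $2L$. So one of these sets has measure at most $\varepsilon/C$ when $n$ is large.
\end{proof}

\begin{lemma}\label{l:many}
Let $i$ be as in Lemma~\ref{l:window}, with $\varepsilon\le1$. For $i\le j<i+R$,
\[
\frac19\le C\sum_c\ \sum_{a\text{ a copy for }c}\sigma_c(a)+C\delta L+C\gamma^{-4}\sqrt{L\varepsilon}.
\]
\end{lemma}
\begin{proof}
Fix $e_1\in E(Y)$. From the definition of $\kappa_g$ and from $ST=\Id$ we get
\[
\sum_gJ_c(g)(e_1)\langle p_c(g),h\rangle=\frac{\langle T\partial(w1_{c_{e_1}}),S^*h_c\rangle}{w_Y(e_1)}=\frac{\nu(c_{e_1})}{w_Y(e_1)}=\frac{\nu(c)\ell(e_1)}3.
\]
Leaves are marked, so Lemma~\ref{l:rank}(d) gives
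\[
\frac19\le\sum_c\Big|\sum_gd_c(g)(e_1)\Big|+C\varepsilon.
\]
By the Key Lemma and \eqref{e:sizes}, it remains to prove that $\sum_c\Er_c\le C\gamma^{-2}\sqrt{L\varepsilon}$.

Let $\Phi$ be the map into a Euclidean space whose coordinates are the functions $S^*r_q$, for all $i$-cells $q$, and $S^*(1_v)_c$, for all inner $j$-cells $c$ and $v\in V(H)\setminus\{s,t\}$. The slopes of the functions $r_q$ and $(1_v)_c$ are bounded and their supports have bounded overlap. So $\Phi$ is $C$-Lipschitz by \eqref{e:kernels}. Since $h$ and the functions $1_v$ span $\Lip_0(H)$, we have $|p_c(b)-p_c(b')|\le C_1|\Phi[b]-\Phi[b']|$ for all $c$ and all blocks $b,b'$, where $C_1$ depends only on $Y$. Take $\theta=\gamma/C_1$ in the definition of $\osc$.

The slopes $p_c$ of a principal block and of its successor differ by more than $\gamma$. Hence, for each marked $a$ and each $c$, at most $1+\osc(a)$ blocks $b$ with $a\in\M(b)$ are principal for $c$. By \eqref{e:add} we have $\eta_c(b)\le\sum_{a\in\M(b)}\eta_c(a)$. Using Lemma~\ref{l:rank}(d), then \eqref{e:sizes} and the Cauchy--Schwarz inequality, we obtain
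\[
\sum_c\Er_c\le C\sum_{a\text{ marked}}(1+\osc(a))\err_j(a)\le C\sqrt\varepsilon\Big(\sum_{a\text{ marked}}W(a)(1+\osc(a))^2\Big)^{1/2}.
\]
Lemma~\ref{l:osc} completes the proof.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{t:finite}]
Choose $\delta$ so that the term $C\delta L$ in Lemma~\ref{l:many} is at most $1/27$, and let $\gamma$ be given by Lemma~\ref{l:copy}. Then choose $\varepsilon$ so that the last term in Lemma~\ref{l:many} is at most $1/27$. Given $R$, take $n$ and $i$ as in Lemma~\ref{l:window}. Let $\mathcal C$ be the set of pairs $(a,c)$, where $c$ is an inner $j$-cell for some $i\le j<i+R$ and $a$ is a copy for $c$. By Lemma~\ref{l:many},
\begin{equation}\label{e:lower}
\sum_{(a,c)\in\mathcal C}\sigma_c(a)\ge R/C.
\end{equation}
We will bound this sum independently of $R$.

The map $\Phi_0=(S^*r_q)_q$ into a Euclidean space is $C$-Lipschitz and does not depend on $j$. Put
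\[
V(a)=\sum_{b\text{ a child of }a}W(b)\,|\Phi_0[b]-\Phi_0[a]|^2.
\]
Lemma~\ref{l:square} gives $\sum_aV(a)\le CL$. Since $h_c=r_q$, the number $\langle p_c(b),h\rangle$ is a coordinate of $\Phi_0[b]$. So Lemma~\ref{l:copy}(a) and \eqref{e:sizes} give
\[
\sigma_c(a)\le C\delta^{-1}\gamma^{-2}V(a),\qquad(a,c)\in\mathcal C.
\]

Now fix $a$, and consider the measure $\mu=\sum_b|\pi_b|$ on $E(N)$, where $b$ runs over the children of $a$. Its mass is at most $C$. Modulo $\beta_{e_0}$ we have $p_c(b)=\sum_{e\in E(Y)}\pi_b(c_e)\beta_e/\ell(e)$. If $(a,c)\in\mathcal C$, Lemma~\ref{l:copy}(b) therefore shows that $\mu(c_e)\ge\delta/C$ for two different edges $e$. So the pairs $(\omega,\omega')$ whose smallest common cell is $c$ have $\mu\otimes\mu$-measure at least $\delta^2/C$. These sets of pairs are disjoint for different cells. Hence $a$ is a copy for at most $C\delta^{-2}$ cells, all levels counted together.

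The sum in \eqref{e:lower} is thus at most $C\delta^{-3}\gamma^{-2}L$. This is a contradiction if $R$ was chosen large enough. None of the choices of $\delta,\gamma,\varepsilon,R,n$ depends on $m$, $S$ or $T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Clearly (i)$\Rightarrow$(ii)$\Rightarrow$(iii)$\Rightarrow$(iv). By symmetry, it suffices to derive (i) from $|E(Y')|\le|E(Y)|$ and $\Lip_0(K_Y)\complemented\Lip_0(K_{Y'})$.

By Fact~\ref{f:basic} there is $L_0$ such that for every $N=G_n(Y)$ there are operators $A:\Lip_0(N)\to\Lip_0(K_{Y'})$ and $B:\Lip_0(K_{Y'})\to\Lip_0(N)$ with $BA=\Id$, $\|A\|\le1$ and $\|B\|\le L_0$. Apply local reflexivity to the range of $B^*:\F(N)\to\F(K_{Y'})^{**}$ and the range of $A$. We obtain $T_0:\F(N)\to\F(K_{Y'})$ with $\|T_0\|\le2L_0$ and $A^*T_0=\Id$. The union of the spaces $\F(G_m(Y'))$ is dense in $\F(K_{Y'})$, so $T_0$ can be approximated by an operator $T_1$ with range in one of them. Put $T=T_1(A^*T_1)^{-1}$ and let $S$ be the restriction of $A^*$ to $\F(G_m(Y'))$. Then $ST=\Id$, $\|S\|\le1$ and, if the approximation is close, $\|T\|\le3L_0$. Since $n$ is arbitrary, Theorem~\ref{t:finite} gives (i).
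\end{proof}

\begin{cor}\label{c:continuum}
If $0<\tau,\tau'<1/2$ and $\tau\neq\tau'$, then $\Lip_0(K_{Y_\tau})$ is not isomorphic to a complemented subspace of $\Lip_0(K_{Y_{\tau'}})$.
\end{cor}

\section{Lipschitz spaces over finitely generated groups}\label{s:groups}

We now show that the spaces just distinguished occur over groups. This follows from a general realization theorem.

\begin{thm}\label{t:group}
Let $(M_n)_{n=1}^\infty$ be finite metric spaces with at least three points each, and let $X=\bigoplus_{\ell_1}\F(M_n)$. There is a $2$-generated group $\Gamma$ with $\F(\Gamma)\simeq\bigoplus_{\ell_1}X$.
\end{thm}

We will use the following way of contracting a forest $B$ in a finite weighted graph $\Theta$. Choose a root in each component of $B$. Let $\xi:V(\Theta)\to\Rea^{E(B)}$ be any map which sends each vertex $v$ of $B$ to the path in $B$ from the root to $v$. Define an operator $A$ on $\ell_1(E(\Theta))$ by
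\begin{equation}\label{e:A}
A1_e=\xi(e^-)-\xi(e^+)\quad\text{for }e\notin E(B),\qquad A1_e=0\quad\text{for }e\in E(B).
\end{equation}
Let $\Theta/B$ be obtained by contracting each component of $B$ to a point.

\begin{fact}\label{f:contract}
The operator $\Id+A$ maps $Z(\Theta/B)$ onto $Z(\Theta)$. If $\|A\|\le1/2$, then $\F(\Theta)$ is $3$-isomorphic to $\F(\Theta/B)\oplus_1\ell_1(E(B))$.
\end{fact}
\begin{proof}
If $z\in Z(\Theta/B)$, then $\partial z$, computed in $\Theta$, is supported on $B$ and has sum zero on each component. Hence $\partial Az=-\partial z$. The map $\Id+A$ is injective and the two spaces of circulations have the same dimension. The second claim follows from Fact~\ref{f:quotient}.
\end{proof}

We label the oriented edges of graphs by two letters $\mathsf x,\mathsf y$. A labelling is \emph{reduced} if paths without backtracking carry freely reduced words.

\begin{lemma}\label{l:label}
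There are finite connected graphs $\Theta_n$ with edges of length $1$ and reduced labellings, and positive integers $\lambda_n\to\infty$, such that
\begin{enumerate}[(a)]
\item $\F(\Theta_n)\simeq\F(M_n)\oplus_1\ell_1^{k_n}$ for some $k_n$, with a universal constant;
\item the girth of $\Theta_n$ is finite and at least $100\lambda_n$;
\item a word read on a path in $\Theta_n$ without backtracking, of length at least $\lambda_n$, is read on no other path in $\bigsqcup_m\Theta_m$.
\end{enumerate}
\end{lemma}
\begin{proof}
Start with the complete graph on $M_n$, weighted by the distances. Replace each vertex by a very short path having one vertex for each incident edge. The resulting graph $\Theta_n^0$ has degrees at most $3$, and it satisfies (a) by Fact~\ref{f:contract}.

Choose large integers $N_n\ge10$ with $N_{n+1}\ge2N_n$. Subdivide each edge $e$ of $\Theta_n^0$ into an arc carrying a word
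\[
u\,\mathsf x\,\mathsf y^{i_1}\,\mathsf x\,\mathsf y^{i_2}\cdots\mathsf x\,\mathsf y^{i_r}\,\mathsf x\,u',\qquad u,u'\in\{1,\mathsf y,\mathsf y^{-1}\},
\]
of length between $N_n^{3/2}\ell(e)$ and $2N_n^{3/2}\ell(e)$. The exponents are taken from $(N_n,2N_n]$, and none is used twice. This is possible for large $N_n$, since the number of exponents needed is of order $N_n^{1/2}$. Choose $u,u'$ so that the at most three arcs leaving a vertex of $\Theta_n^0$ start with different letters. Then the labelling is reduced.

Put $\lambda_n=10N_n$. For large $N_n$ all arcs are longer than $100\lambda_n$, which gives (b). A path as in (c) contains a subword $(\mathsf x\mathsf y^i\mathsf x)^{\pm1}$ with $i>N_n$. This subword occurs in one place only, and as the labelling is reduced, it determines the position of the path.

It remains to check that subdivision preserves (a). By affine extension, $\Lip_0(\Theta_n)$ is uniformly isomorphic to the $\ell_\infty$-sum of $\Lip_0(\Theta_n^0)$ and the spaces of functions on the arcs which vanish at both ends. Each of the latter is a hyperplane in some $\ell_\infty^r$, and so it is uniformly isomorphic to $\ell_\infty^{r-1}$.
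\end{proof}

Let $\Gamma$ be the group generated by $\mathsf x,\mathsf y$ whose relations are the words read on the cycles of the graphs $\Theta_n$. We identify $\Gamma$ with its Cayley graph. A \emph{piece} is a reduced word read on two different paths of $\bigsqcup_n\Theta_n$. By (b) and (c), a piece on a cycle is shorter than $1/100$ of the cycle. So the graphical small cancellation condition $C'(1/100)$ holds, and we may use the following results, see \cite[Lemma 2.15, Lemma 2.4 and Theorem 2.12]{GS}. The last one is Strebel's classification of bigons.
\begin{enumerate}[(G1)]
\item Every label-preserving map $\Theta_n\to\Gamma$ is an isometric embedding with convex image.
\item Every cycle in $\Gamma$ bounds a disc diagram whose faces are labelled by cycles of the graphs $\Theta_n$ and whose interior arcs are pieces.
\item Divide the boundary of such a diagram into two sides. Suppose that each face which has exactly one exterior arc, and has it within one side, has at least four interior arcs. Then either the diagram is a single face, or exactly two faces have an exterior arc not contained in a side, and each of these two is bounded by one exterior and one interior arc.
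\end{enumerate}

We call the images $\Theta\subset\Gamma$ of the maps in (G1) \emph{relators}, and we write $\lambda(\Theta)=\lambda_n$. By (c), a path without backtracking common to two different relators $\Theta,\Theta'$ is shorter than $\min\{\lambda(\Theta),\lambda(\Theta')\}$. An \emph{entrance} of $\Theta$ is a vertex at which some geodesic from the identity first meets $\Theta$.

\begin{lemma}\label{l:entrance}
Any two entrances of a relator $\Theta$ are at distance less than $\lambda(\Theta)$.
\end{lemma}
\begin{proof}
Let $P$ and $P'$ be geodesics from the identity which meet $\Theta$ only at their endpoints $v\neq v'$. Shorten them so that they start at their last common vertex $o$. Let $Q\subset\Theta$ be a geodesic from $v$ to $v'$. These three paths form a cycle. Take a diagram for it as in (G2), with sides $P$ and $Q\cup P'$.

Let $\Pi$ be a face. A subpath of its boundary lying in one of the three geodesics has at most half of the perimeter of $\Pi$. If $\Pi$ has an edge on $P$ or $P'$, then it lies in a relator other than $\Theta$. In that case a subpath of its boundary lying in $Q$ is shorter than $1/100$ of the perimeter, and shorter than $\lambda(\Theta)$. So an exterior arc within one side has at most $51/100$ of the perimeter, and (G3) applies.

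If the diagram is a single face, then $Q$ is shorter than $\lambda(\Theta)$. Otherwise one of the two special faces has $v$, and not $o$, in the interior of its exterior arc. This arc has more than $99/100$ of the perimeter, so it is not contained in $P\cup Q$. Hence it contains all of $Q$, and again $Q$ is shorter than $\lambda(\Theta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:group}]
For each relator $\Theta$ choose an entrance $v_\Theta$, and write $\lambda=\lambda(\Theta)$. Let $B_\Theta$ be the ball in $\Theta$ of radius $3\lambda$ about $v_\Theta$. It is a tree. Call the edges of $\Theta$ outside $B_\Theta$ \emph{private}.

Let $v$ be an endpoint of a private edge of $\Theta$. By Lemma~\ref{l:entrance} and convexity, the last $2\lambda$ edges of any geodesic from the identity to $v$ lie in $\Theta$. Since different relators have only short paths in common, no edge is private for two relators.

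The ball in $\Theta$ of radius $44\lambda$ about $v_\Theta$ is also a tree. For a vertex $v$ in it, let $\xi(v)$ be the path from $v_\Theta$ to the point of $B_\Theta$ nearest to $v$, multiplied by $\max\{0,1-\dist(v,B_\Theta)/(40\lambda)\}$. Put $\xi=0$ on the rest of $\Theta$. The nearest point does not change along a private edge. Hence the operator $A_\Theta$ given by \eqref{e:A} has norm at most $3/40$.

Define $A$ on $\ell_1(E(\Gamma))$ by $A1_e=A_\Theta1_e$ if $e$ is private for $\Theta$, and $A1_e=0$ if $e$ belongs to the set $E_0$ of edges private for no relator. Then $\|A\|\le3/40$, so $\Id+A$ is an automorphism. By Fact~\ref{f:contract} it maps $Z(\Theta/B_\Theta)$ onto $Z(\Theta)$ for each $\Theta$. The former spaces have disjoint supports. The latter together span the same space as the cycles of $\Gamma$, by the definition of $\Gamma$. So Fact~\ref{f:quotient} gives
\[
\F(\Gamma)\simeq\ell_1(E_0)\oplus\Big(\bigoplus_\Theta\F(\Theta/B_\Theta)\Big)_{\ell_1}\simeq\Big(\bigoplus_\Theta\F(\Theta)\Big)_{\ell_1}.
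\]
The second isomorphism uses Fact~\ref{f:contract}, and the fact that an $\ell_1$-sum of infinitely many non-zero spaces absorbs $\ell_1$. The group $\Gamma$ is infinite by (G1), so each $\Theta_n$ occurs infinitely often among the relators. Lemma~\ref{l:label}(a) now gives $\F(\Gamma)\simeq\bigoplus_{\ell_1}X$.
\end{proof}

\begin{cor}\label{c:doubling}
For every infinite doubling metric space $M$ there is a $2$-generated group $\Gamma$ with $\Lip_0(\Gamma)\simeq\bigoplus_{\ell_\infty}\Lip_0(M)$.
\end{cor}
\begin{proof}
Let $(M_n)$ be an increasing sequence of finite subsets of $M$, with at least three points, whose union is dense. By \cite[Proposition 1.8]{CCD} there are uniformly bounded linear extension operators $\Lip_0(M_n)\to\Lip_0(M)$. In this situation $\bigoplus_{\ell_\infty}\Lip_0(M_n)\simeq\bigoplus_{\ell_\infty}\Lip_0(M)$ by \cite[Lemma 1.11]{CCD}. Apply Theorem~\ref{t:group} and pass to the duals.
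\end{proof}

\begin{cor}
There are $2$-generated groups $\Gamma_\tau$, $0<\tau<1/2$, such that for $\tau\neq\tau'$ neither $\Lip_0(\Gamma_\tau)\complemented\Lip_0(\Gamma_{\tau'})$ nor $\F(\Gamma_\tau)\complemented\F(\Gamma_{\tau'})$ holds.
\end{cor}
\begin{proof}
By Corollary~\ref{c:doubling} and Fact~\ref{f:basic} we can choose $\Gamma_\tau$ with $\Lip_0(\Gamma_\tau)\simeq\Lip_0(K_{Y_\tau})$. Corollary~\ref{c:continuum} excludes the first relation, and the second relation implies the first.
\end{proof}

\section{Questions}\label{s:q}

\subsection{Questions on compact spaces}
The proof of Theorem~\ref{t:finite} uses the projection as much as the embedding. We do not know whether this is necessary.

\begin{question}
Does $\F(K_{Y_\tau})$ embed isomorphically into $\F(K_{Y_{\tau'}})$ for some $\tau\neq\tau'$?
\end{question}

The identity \eqref{e:add} relies on the target being cut by pairs of points at all scales, so our method does not apply to general subsets of Euclidean spaces.

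\begin{question}
Are there continuum many isomorphism classes of spaces $\Lip_0(M)$ with $M\subset\Rea^d$, for some fixed $d$?
\end{question}

\subsection{A question on groups}
The proof of Theorem~\ref{t:group} needs infinitely many relations. With finitely many of them the group is hyperbolic, and its free space is isomorphic to $\ell_1$ by \cite{G}.

\begin{question}
Are there infinitely many isomorphism classes of spaces $\Lip_0(\Gamma)$ with $\Gamma$ infinite and finitely presented?
\end{question}

\end{document}
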